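\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{\bf Global stability of a viscous cavitation wave between two rarefaction waves for the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Navier--Stokes equations of an ideal polytropic gas whose far-field states separate so fast that the Euler solution consists of two rarefaction waves with a vacuum between them. The viscosity is constant. The heat conductivity vanishes to first order at zero temperature and grows at most linearly. For every $\gamma>1$ and arbitrarily large $H^1$ data, we prove that the solution is global and determine its large-time behavior. The two rarefaction waves are joined by a universal wave, which is self-similar in $\ln t$ and solves a fourth-order diffusion equation. The gap contains a mass of order $(\ln t)^{1/3}$, and its temperature decays only like $(\ln t)^{-1/3}$. The proof rests on a relative energy adapted to free expansion and on a functional inequality derived from Onofri's inequality.
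\end{abstract}

\section{Introduction}
In Lagrangian mass coordinates, a viscous heat-conducting ideal gas is governed by
\begin{equation}\label{ns}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\mu\Big(\frac{u_x}{v}\Big)_x,\\
&C_v\theta_t+pu_x=\Big(\frac{\kappa(\theta)\theta_x}{v}\Big)_x+\frac{\mu u_x^2}{v},
\end{aligned}\right.
\qquad p=\frac{R\theta}{v},\quad C_v=\frac{R}{\gamma-1}.
\end{equation}
The specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$ depend on $x\in\R$ and $t$, while $\mu,R>0$ and $\gamma>1$ are constants. It is convenient to start at $t=1$. The data $(v,u,\theta)(1,\cdot)=(v_0,u_0,\theta_0)$ are continuous and satisfy
\begin{equation}\label{data}
(v_0-v_\pm,u_0-u_\pm,\theta_0-\theta_\pm)\in H^1(\R_\pm),\qquad \inf v_0>0,\qquad\inf\theta_0>0.
\end{equation}
The heat conductivity is smooth on $[0,\infty)$, and for some $c,C>0$
\begin{equation}\label{kap}
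c\min\{\theta,1\}\le\kappa(\theta)\le C\theta .
\end{equation}
We put $\kappa_0=\kappa'(0)>0$. The model case is $\kappa=\kappa_0\theta$. Condition \eqref{kap} also allows $\kappa$ to be constant, or proportional to $\sqrt\theta$, above any prescribed positive temperature.

The large-data theory of \eqref{ns} goes back to Kazhikhov and Shelukhin \cite{KS}. For equal far-field states and constant $\kappa$, uniform bounds and convergence to equilibrium are due to Jiang \cite{Ji} and Li and Liang \cite{LL}. Conductivities $\kappa=\theta^\beta$ were treated in \cite{PZ,LSX,LX}.

For different far-field states, one expects the Riemann solution of the Euler equations to determine the large-time behavior. Nishihara, Yang and Zhao \cite{NYZ} proved the stability of strong rarefaction waves, allowing large perturbations when $\gamma$ is close to $1$. Huang, Li and Matsumura \cite{HLM} treated small perturbations of a viscous contact wave between two rarefaction waves. Chen and Sheng \cite{CS} obtained large-data stability of this pattern for Korteweg fluids with variable coefficients, for $\gamma$ close to $1$ and waves of strength $O(\gamma-1)$, and asked what happens for general $\gamma$. Without capillarity, every $\gamma>1$ is covered by Huang and Wang \cite{HW} and, for temperature-dependent coefficients, by Liu \cite{Liu} and Wang and Zhang \cite{WZ}; see also \cite{LiLiu}. In all of these results for general $\gamma$ and large perturbations the waves are weak.

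If $u_+-u_-$ is increased, the two rarefaction waves grow until the contact discontinuity is replaced by a vacuum \cite{LS}. For the Euler equations the stability of this pattern was studied by Chen \cite{Ch}. For isentropic viscous flow, the large-time stability of rarefaction waves connected to vacuum was studied by Perepelitsa \cite{Pe} and by Jiu, Wang and Xin \cite{JWX}. In \cite{HLW,LW,LWW,HLWX}, special families of viscous solutions were shown to converge to a rarefaction wave with one-sided vacuum as the dissipation vanishes. To our knowledge, no large-time stability theorem with vacuum is available for the heat-conducting system, even for small perturbations. Nor has it been determined what takes the place of the viscous contact wave. We answer both questions under \eqref{kap}, for all data.

We first describe the Riemann solution. Set
\[
\nu=\frac{\gamma-1}{\gamma+1},\qquad p_\pm=\frac{R\theta_\pm}{v_\pm},\qquad
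\lambda_\pm=\sqrt{\frac{\gamma p_\pm}{v_\pm}},\qquad
u^*_\pm=u_\pm\mp\frac{2\sqrt{\gamma R\theta_\pm}}{\gamma-1},
\]
and let $u^*(x)=u^*_\pm$ for $\pm x>0$. A vacuum region opens precisely when
\begin{equation}\label{cav}
\delta_*:=u^*_+-u^*_->0 .
\end{equation}
For $\pm x>0$ let $z=\min\{1,|x|/(\lambda_\pm t)\}$. The Riemann solution is
\begin{equation}\label{fan}
v^r=v_\pm z^{\nu-1},\quad u^r=u^*_\pm+(u_\pm-u^*_\pm)z^\nu,\quad
\theta^r=\theta_\pm z^{2\nu},\quad p^r=p_\pm z^{1+\nu}.
\end{equation}
The single point $x=0$ corresponds to the interval $(u_-^*t,u_+^*t)$ of physical space, which we call the cavity.

The following formal argument suggests what the viscous gas does there. Particles in the cavity move almost freely, so $v\approx tu_x$ and $\mu u_x/v\approx\mu/t$. Viscous heating balances the cooling by expansion when $p\approx\mu/t$, that is, when $\theta\approx\mu u_x/R$. If $\theta_t$ is neglected, the third equation of \eqref{ns} then gives the remaining stress:
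\[
\frac{\mu u_x}{v}-p\approx-\frac{k_0}{t}\,\frac{u_{xxx}}{u_x},\qquad k_0:=\frac{\kappa_0\mu^2}{R^2}.
\]
The momentum equation becomes
\begin{equation}\label{four}
u_\tau+k_0\Big(\frac{u_{xxx}}{u_x}\Big)_x=0,\qquad\tau:=\ln t .
\end{equation}
Let $Z>0$ be the solution, constructed in Lemma \ref{Lprof}, of the clamped problem
\begin{equation}\label{beam}
Z''''=\frac{2}{3k_0\sqrt Z}\ \text{ on }(u^*_-,u^*_+),\qquad Z(u^*_\pm)=Z'(u^*_\pm)=0 .
\end{equation}
Define $U(y)$ by $U'=\sqrt{Z(U)}$ and $U(0)=(u^*_-+u^*_+)/2$. We call
\begin{equation}\label{wave}
u^c(t,x)=U\big(x/\tau^{1/3}\big),\qquad\theta^c=\frac\mu R\,u^c_x
\end{equation}
the \emph{viscous cavitation wave}. The function $u^c$ solves \eqref{four}. Throughout, $\Phi(s)=s-1-\ln s$, and $X(t,x)$ is the particle position, so that $X_x=v$ and $X_t=u$.

\begin{Theorem}[Global stability of the composite wave]\label{T1}
Let $\gamma>1$ and assume \eqref{data}, \eqref{kap} and \eqref{cav}.
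\begin{itemize}
\item[(i)] There is a unique global solution such that, for every $t_1>1$, the functions $v$ and $\theta$ have positive lower bounds on $[1,t_1]\times\R$ and
\[
(v-v_0,u-u_0,\theta-\theta_0)\in C([1,t_1];H^1),\qquad(u_x,\theta_x)\in L^2(1,t_1;H^1).
\]
\item[(ii)] As $t\to\infty$,
\begin{equation}\label{main}
\int_\R\Big[(u-u^r-u^c+u^*)^2+(\theta^r+\theta^c)\Phi\Big(\frac{\theta}{\theta^r+\theta^c}\Big)+\theta^r\Phi\Big(\frac v{v^r}\Big)\Big]dx=o(\tau^{1/3}),
\end{equation}
and $X(t,\tau^{1/3}y)/t\to U(y)$ locally uniformly in $y$.
\item[(iii)] There is a set $\mathcal T\subset(1,\infty)$ with $|\mathcal T\cap(1,T)|/T\to1$ such that, at $x=\tau^{1/3}y$ and as $\tau\to\infty$ in $\mathcal T$,
\begin{align*}
&u\to U(y),&&\tau^{1/3}\theta\to\frac\mu RU'(y)&&\text{locally uniformly in }y,\\
&t^{-1}\tau^{1/3}v\to U'(y),&&tp\to\mu&&\text{in }L^1_{\rm loc}(dy).
\end{align*}
\end{itemize}
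\end{Theorem}

\begin{Remark}
We record three consequences.
\begin{itemize}
\item[(1)] The error in \eqref{main} is smaller than the energy of the cavitation wave. Hence
\[
\lim_{t\to\infty}(\ln t)^{-1/6}\|(u-u^r)(t)\|_{L^2}=\|U-u^*\|_{L^2}>0 .
\]
The limit depends only on $\delta_*$ and $k_0$. For comparison, $\|u^r(t)-u_0\|_{L^2}$ is of order $t^{1/2}$.
\item[(2)] For $u^*_-<\xi_1<\xi_2<u^*_+$, the mass between the positions $\xi_1t$ and $\xi_2t$ is asymptotic to $(\ln t)^{1/3}\int_{\xi_1}^{\xi_2}Z^{-1/2}d\xi$. Along $\mathcal T$, the temperature at a position $\xi t$ in the cavity is asymptotic to $\frac\mu R\sqrt{Z(\xi)}\,(\ln t)^{-1/3}$. So no solution approaches the Euler temperature uniformly at an algebraic rate.
\item[(3)] The functions $(v,u,\theta)(t/\epsilon,x/\epsilon)$ solve \eqref{ns} with coefficients $\epsilon\mu$ and $\epsilon\kappa$. For this family, the velocity converges to $u^r$ in $L^2$ at the exact rate $\epsilon^{1/2}|\ln\epsilon|^{1/6}$ at each fixed positive time.
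\end{itemize}
\end{Remark}

Away from the cavity, the convergence also holds in the maximum norm, with no exceptional times.

\begin{Theorem}[Uniform convergence outside the cavity]\label{T2}
In the setting of Theorem \ref{T1}, suppose that $\kappa(\theta)\ge c\theta$ for all $\theta>0$. Then for every $\delta>0$,
\[
\lim_{t\to\infty}\ \sup_{|x|\ge\delta t}\big|(v-v^r,u-u^r,\theta-\theta^r)(t,x)\big|=0 .
\]
\end{Theorem}

\begin{Remark}
We do not treat capillarity, the borderline case $\delta_*=0$, or conductivities with $\kappa(0)>0$. In the last case the formal argument predicts the scale $(\ln t)^{1/2}$, but our proof needs $\kappa(\theta)/v\le Cp$. We also do not know whether the exceptional times in Theorem \ref{T1}(iii) can be removed.
\end{Remark}

The proof of Theorem \ref{T1} uses no time-independent pointwise bounds. It has three main ingredients.
\begin{itemize}
\item[1.] The usual relative entropy gives $\ln\theta$ and $\ln v$ the same weight, namely the reference temperature. We give $\ln\theta$ the additional weight $\mu w_x/R$, where $w$ is a reference velocity in the cavity. The resulting viscous terms form a negative square in the total stress. Moreover, the errors due to the rarefaction waves separate from those due to the cavity, and their time integral is bounded above.
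\item[2.] We use this functional three times. The first choice of $w$ gives the bound $O(\tau)$ and global existence. The second gives $O(\tau^{1/3})$ and compactness in the cavity at most times. The third is $w=u^c$.
\item[3.] For $w=u^c$, a functional inequality shows that the leading part of the relative energy grows at most like $\tau^{1/6}$. Since $1/6<1/3$, this identifies the limit, and no uniqueness theory for \eqref{four} is needed.
\end{itemize}

Section 2 collects the properties of the waves. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. The Appendix contains the proof of the functional inequality.

\medskip
\noindent{\bf Notations.} Constants $c,C$ may depend on the data and the coefficients, and do not depend on time unless we say so. We write $f\asymp g$ for $cg\le f\le Cg$. The norms of $L^2$ and $L^\infty$ are $\|\cdot\|$ and $\|\cdot\|_\infty$. Spatial integrals without limits are over $\R$. We abbreviate
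\[
g=\frac{u_x}v,\quad\sigma=\mu g-p,\quad\ell=\ln\theta,\quad k=\frac{\kappa(\theta)}v,\quad q=k\theta_x,\quad\dd=\frac{g^2}p+k\ell_x^2 .
\]
Thus $(\ln v)_t=g$, $u_t=\sigma_x$, $C_v\theta_t=\sigma u_x+q_x$ and $k\le Cp$.

\section{Preliminaries}
For $x\ne0$ put $a=u^r_x\ge0$. Direct computation from \eqref{fan} gives
\begin{gather}
v^r_t=a=\frac{(1-\nu)v^r}{t}\one_{z<1},\quad u^r_t=-p^r_x,\quad C_v\theta^r_t=-p^ra,\quad p^r_t=-\frac{\gamma p^ra}{v^r},\label{euler}\\
(u^r-u^*)^2+x^2a^2+|x\theta^r_x|\le C\theta^r .\label{fanb}
\end{gather}

\begin{Lemma}\label{Lprof}
Problem \eqref{beam} has exactly one solution comparable to $(\xi-u_-^*)^2(u_+^*-\xi)^2$. It is $C^2$ up to the boundary. If the interval is normalized to $(-1,1)$ and $Z$ is multiplied by a constant so that $Z''''(0)=24$, then $Z$ is even and, for $0\le\xi<1$,
\begin{equation}\label{Zb}
Z\ge(1-\xi^2)^2,\qquad0\le Z'''\le\xi Z'''',\qquad Z'''\le24\artanh\xi .
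\end{equation}
In the original variables, $U$ increases from $u^*_-$ to $u^*_+$ and
\begin{equation}\label{Ub}
ce^{-C|y|}\le U'\le Ce^{-c|y|},\qquad|U''|\le CU',\qquad y=\tfrac32k_0Z'''(U(y)).
\end{equation}
\end{Lemma}
\begin{proof}
We work on $(-1,1)$ and put $Z_0=(1-\xi^2)^2$. The Green function of the clamped problem is invariant under $(\xi,s)\mapsto(-\xi,-s)$, and for $\xi\le s$ it equals
\[
\mathsf G(\xi,s)=\tfrac1{24}(1+\xi)^2(1-s)^2(1+2s-2\xi-\xi s).
\]
Hence $0<\mathsf G(\xi,s)\le Z_0(\xi)(1-s^2)/12$. Also $\int\mathsf G(\xi,s)ds=Z_0/24$. So the map $Z\mapsto c\,\mathsf G(Z^{-1/2})$ preserves the continuous functions comparable to $Z_0$. It contracts the complete metric $\|\ln(Z_1/Z_2)\|_\infty$ by the factor $1/2$. Its fixed point is even, and it lies in $C^2[-1,1]$ because $Z''''\le C/(1-\xi^2)$.

On $(0,1)$ the function $Z'$ is convex and vanishes at both ends. Thus $Z$ decreases and $Z''''$ increases there, which gives $0\le Z'''\le\xi Z''''$. For $F(r)=Z(\sqrt r)$ we have
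\[
F''(r)=\frac18\int_0^1(1-s^2)Z''''(s\sqrt r)\,ds,\qquad
\frac{F(r)}{(1-r)^2}=\int_0^1sF''(r+s(1-r))\,ds .
\]
Therefore $Z/Z_0$ is increasing on $(0,1)$ and at least $1$. It follows that $Z''''=24(Z(0)/Z)^{1/2}\le24/(1-\xi^2)$, which proves \eqref{Zb}. The first two assertions in \eqref{Ub} follow from $U'=\sqrt{Z(U)}$ and $U''=Z'(U)/2$. In the last one, both sides vanish at $y=0$ and have derivative $1$.
\end{proof}

The stability of the cavitation wave comes from the following inequality, proved in the Appendix. It does not require $h$ to be close to $U$.

\begin{Lemma}\label{Lineq}
Let $h\in C^1(\R)$ satisfy $h'>0$ and $h-U\in L^2$. Suppose that $l=\ln h'\in H^1_{\rm loc}$ and $\int U'l'^2dy<\infty$. Then
\[
k_0\int(U''l'-U'l'^2)\,dy+\frac13\int yU'(h-U)\,dy\le\frac1{12}\int(h-U)^2dy .
\]
\end{Lemma}

We shall often use $|s-1|+|\ln s|\le C(\sqrt{\Phi(s)}+\Phi(s))$. Together with the identity
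\[
\theta_1\Phi(\theta/\theta_1)=\theta_2\Phi(\theta/\theta_2)+\theta_1\Phi(\theta_2/\theta_1)+(\theta_2-\theta_1)\ln(\theta/\theta_2),
\]
it gives
\begin{equation}\label{comp}
\theta_1\Phi(\theta/\theta_1)\le C_\Lambda\big(\theta_2\Phi(\theta/\theta_2)+|\theta_1-\theta_2|\big)\qquad\text{if }0<\theta_1\le\Lambda\theta_2 .
\end{equation}

\section{Proof of Theorem \ref{T1}}
\subsection{Reformulation of the problem}
Fix a smooth nondecreasing function $\chi_1$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi(x)=\chi_1(|x|/L)^2$, where $L\ge1$ is fixed in Lemma \ref{Lcrude}. Given a function $w(t,x)$ that increases in $x$ from $u^*_-$ to $u^*_+$, set
\begin{gather*}
b=w_x,\qquad\beta=\mu b/R,\qquad\alpha=\chi\theta^r,\qquad\bar p=\chi p^r,\\
\bar u=w+\chi(u^r-u^*),\qquad\bar\theta=\alpha+\beta,\qquad\psi=u-\bar u .
\end{gather*}
Our relative energy is
\begin{equation}\label{eta}
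\E(t)=\int\eta\,dx,\qquad\eta=\frac{\psi^2}2+C_v\bar\theta\,\Phi\Big(\frac\theta{\bar\theta}\Big)+R\alpha\,\Phi\Big(\frac v{v^r}\Big).
\end{equation}
We denote by $\E_1,\E_2,\E_3$ the energies belonging to
\[
w_1'=\frac{\delta_*L}{\pi(L^2+x^2)},\qquad w_2'=\frac1MB\Big(\frac xM\Big),\qquad w_3=u^c,
\]
where $B(y)=\frac{\delta_*}2(1+y^2)^{-3/2}$ and $M$ is a large parameter. The rarefaction waves produce the familiar nonnegative term (cf.\ \cite{HLM,CS})
\[
\G(t)=\int\chi ap^r\Gamma\,dx,\qquad\Gamma=\Phi(p/p^r)+\gamma\Phi(v/v^r).
\]

\begin{Proposition}[Local existence]\label{Ploc}
A unique solution in the class of Theorem \ref{T1}(i) exists on a time interval whose length depends only on the norms and lower bounds in \eqref{data}.
\end{Proposition}
This is the standard local theory, obtained by linearization and iteration; see \cite{KS,LSX,WZ}. The degeneracy of $\kappa$ plays no role in it, since $\inf\theta_0>0$.

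\begin{Proposition}[A priori estimates]\label{Pap}
As long as the solution exists, and with $\bar\theta$ formed from $w_1$,
\begin{gather}
\E_1(t)+\int_1^t\Big[\G+\int\Big(\frac p{1+x^2}+\bar\theta\,\dd\Big)dx\Big]dt'\le C(1+\tau),\label{crude}\\
\sup_n\int_n^{n+1}v\,dx\le Ct(1+\tau)^{1/2}.\label{vol}
\end{gather}
On bounded time intervals, $\|(v-v_0,u-u_0,\theta-\theta_0)\|_{H^1}$, $\|1/v\|_\infty$ and $\|1/\theta\|_\infty$ remain bounded.
\end{Proposition}

With the solution evaluated at $(t,x)=(e^\tau,\tau^{1/3}y)$, define
\[
\Delta_m(\tau)=\sup_{|y|\le m}\Big(|u-U|+\Big|\frac{R\tau^{1/3}\theta}\mu-U'\Big|\Big)+\int_{-m}^m\Big(\Big|\frac{\tau^{1/3}v}t-U'\Big|+\Big|\frac{tp}\mu-1\Big|\Big)dy .
\]

\begin{Proposition}[Sharp estimates]\label{Psharp}
We have $\E_3(t)=o(\tau^{1/3})$. For every $m$, $T^{-1}\int_1^T\min\{1,\Delta_m\}\,d\tau\to0$ as $T\to\infty$.
\end{Proposition}

We shall also use the representation of Kazhikhov and Shelukhin \cite{KS}. The function $Y=\exp(-\mu^{-1}\int_1^t\sigma\,dt')$ satisfies
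\begin{equation}\label{kaz}
vY=v_0+\frac R\mu\int_1^t\theta Y\,dt',\qquad(\ln Y)_x=\frac{u_0-u}\mu,\qquad\ln Y=\frac1\mu\int_1^tp\,dt'-\ln\frac v{v_0}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Propositions \ref{Ploc} and \ref{Pap} by continuation.

On $|x|\ge2L$, the integrand in \eqref{main} is comparable to that of $\E_3$. On $|x|\le2L$, its first two terms contribute at most $C(1+\E_3)$ for large $t$, by \eqref{comp}. For the third term let $J=[2L,2L+1]$. By \eqref{kaz} and \eqref{crude},
\[
\ln\frac1v\le C+\ln Y\le C(1+\tau)+C\int_J\Phi(v/v^r)\,dx\qquad(|x|\le2L).
\]
Here $\theta^r\le Ct^{-2\nu}$, whereas $\alpha\ge ct^{-2\nu}$ on $J$. Since $R\theta^r\Phi(v/v^r)\le p^rv+C+R\theta^r\ln(1/v)$, estimate \eqref{vol} shows that the third term also contributes at most $C(1+\E_3)$. This proves \eqref{main}.

Next,
\[
\frac{X(t,\tau^{1/3}y)}t=e^{-\tau}X(1,\tau^{1/3}y)+\int_0^\tau e^{\tau'-\tau}u(e^{\tau'},\tau^{1/3}y)\,d\tau'.
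\]
By \eqref{main}, the functions $u(e^{\tau'},\tau^{1/3}\cdot)$ with $\tau'\le\tau$ are bounded in $L^2_{\rm loc}$, and they converge to $U$ when $\tau-\tau'$ stays bounded. So the left side tends to $U$ in $L^2_{\rm loc}$. It is increasing in $y$, hence the convergence is locally uniform.

Finally, the nonnegative function $\sum_m2^{-m}\min\{1,\Delta_m\}$ has Ces\`aro limit zero. It therefore tends to zero along a set of density one, which is (iii).
\end{proof}

\subsection{Energy estimates}
Put $A=(\chi(u^r-u^*))_x\ge0$ and
\begin{align*}
\N&=\mu Ag-\mu R\alpha\frac{g^2}p+k(\alpha_x\ell_x-\alpha\ell_x^2),\\
\mathcal C&=-\frac{b\sigma^2}p+k(\beta_x\ell_x-\beta\ell_x^2)+\bar pb-\psi w_t-C_v\beta_t\ln\frac\theta{\bar\theta}.
\end{align*}
Note that $\N$ and $\G$ do not depend on $w$.

\begin{Lemma}[Basic energy inequality]\label{Lid}
For each of the three choices of $w$,
\begin{equation}\label{basic}
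\E'+\G\le\int(\N+\mathcal C)\,dx+Ct^{-1-\nu}(1+\sqrt\E),
\end{equation}
where $C$ depends on $L$ but not on $w$.
\end{Lemma}
\begin{proof}
Since $R\alpha=\bar pv^r$, differentiation of \eqref{eta} gives
\begin{align*}
\eta_t={}&\psi(\sigma_x-\bar u_t)+\Big(1-\frac{\bar\theta}\theta\Big)(\sigma u_x+q_x)+\bar pu_x-R\alpha g\\
&-C_v\bar\theta_t\ln\frac\theta{\bar\theta}+\bar p_t(v-v^r)-R\alpha_t\ln\frac v{v^r}.
\end{align*}
We have $\bar u_t=w_t-\bar p_x+\chi'p^r$ and $\sigma u_x/\theta=\mu Rg^2/p-Rg$. With $\mathcal F=(\sigma+\bar p)\psi+(1-\bar\theta/\theta)q$, the first line becomes
\[
\mathcal F_x+(\sigma+\bar p)(A+b)+R\beta g-\mu R\bar\theta\frac{g^2}p+k(\bar\theta_x\ell_x-\bar\theta\ell_x^2)-\psi(w_t+\chi'p^r).
\]
The choice $R\beta=\mu b$ produces the square
\[
\sigma b+R\beta g-\mu R\beta g^2/p=-b\sigma^2/p .
\]
Using \eqref{euler} in the second line, we arrive at
\begin{equation}\label{ident}
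\eta_t=\mathcal F_x+\N+\mathcal C-\chi ap^r\Big(\Gamma+1-\chi+\ln\frac{\bar\theta}{\theta^r}\Big)-\chi'\big((p-\bar p)(u^r-u^*)+p^r\psi\big).
\end{equation}
Now $\chi\ln(\bar\theta/\theta^r)\ge\chi\ln\chi$ and $\chi'(u^r-u^*)\ge0$. Both $\chi\ln\chi$ and $\chi'$ are supported in $L\le|x|\le2L$, where $p^r\le Ct^{-1-\nu}$. Integration in $x$ gives \eqref{basic}.
\end{proof}

\begin{Lemma}\label{Lcrude}
If $L$ is large enough, then \eqref{crude} and \eqref{vol} hold.
\end{Lemma}
\begin{proof}
Take $w=w_1$. By \eqref{fanb} and $|x\chi'|\le C\sqrt\chi$ we have $A^2+\alpha_x^2\le C\alpha/x^2$. Also $|b_x|\le b/L$. Since $k\le Cp$,
\[
\N+k(\beta_x\ell_x-\beta\ell_x^2)\le-\frac{\mu R\alpha g^2}{2p}-\frac{\bar\theta k\ell_x^2}2+C_0p\Big(\frac{\one_{|x|\ge L}}{x^2}+\frac b{L^2}\Big),
\]
with $C_0$ independent of $L$. For $|x|\ge L$ we have $b\ge\delta_*L/(2\pi x^2)$. We fix $L$ so large that the last term is at most $bp/2$. Furthermore,
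\begin{equation}\label{sq}
\sigma^2/p=p+\mu^2g^2/p-2\mu(\ln v)_t,
\end{equation}
and $\int\bar pb\,dx\le C/t$. Let $H=\sup_{[1,t]}\sqrt{\E_1}$. By \eqref{basic}, the left side of \eqref{crude} is at most
\[
C(1+\tau+H)+C\int b\ln_+v(t)\,dx .
\]
Testing $v_t=u_x$ with translates of a fixed cutoff gives $\int_n^{n+1}v\,dx\le Ct(1+H)$. By Jensen's inequality, $\int b\ln_+v\,dx\le C(1+\tau+H)$. Thus $H^2\le C(1+\tau)$, and both estimates follow.
\end{proof}

\begin{Lemma}\label{Lfin}
The last assertion of Proposition \ref{Pap} holds.
\end{Lemma}
\begin{proof}
In this proof the constants depend on the length of the time interval. For $w=w_1$ we have $\bar\theta\ge c$. Thus $D=\int\dd\,dx$ is integrable in time and $\|u-u_0\|\le C$. On every interval $J$ of length $4L+2$, estimates \eqref{crude} and \eqref{vol} give $c\le\int_Jv\le C$ and $\int_J\theta\le C$. By \eqref{kaz}, the values of $Y(t,\cdot)$ on $J$ are comparable. Integrating the first identity in \eqref{kaz} over $J$ and using Gronwall's inequality, we get $c\le Y\le C$. Hence $c\le v\le C+C\int_1^t\|\theta\|_\infty dt'$. Estimating the oscillation of $(\sqrt\theta-1)_+$ on $J$ gives
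\[
\|\theta\|_\infty\le C+CD\|v\|_\infty .
\]
Gronwall's inequality now yields $v\le C$ and $\int\|\theta\|_\infty dt\le C$. Since $\sigma u_x\ge-C\theta^2$, the maximum principle gives $\theta\ge c$. In particular $\kappa(\theta)\ge c$.

We next estimate the stress, in the manner of \cite{Li}. Let $p_0=R\theta_0/v_0$ and $F=\sigma+p_0$. We have $\|p-p_0\|^2\le C(1+\|\theta\|_\infty)$. Testing the momentum equation with $u-u_0$ therefore gives $\int\|u_x\|^2dt\le C$. From
\begin{equation}\label{stress}
(v\sigma)_t=\mu\sigma_{xx}-(\gamma-1)(\sigma u_x+q_x)
\end{equation}
and $\int F^2|u_x|\le\|F\|_\infty\|F\|\|u_x\|$ we obtain
\[
\frac d{dt}\int vF^2dx+c\|F_x\|^2\le C\|q\|^2+C(1+\|u_x\|^2)(1+\|F\|^2).
\]
Fix $\Lambda>2\sup\bar\theta+\sup\theta_0$, so that $|\{\theta>\Lambda\}|\le C$. Let $Q(\theta)=\int_\Lambda^{\max\{\theta,\Lambda\}}\kappa$ and $\hat Q(\theta)=\int_0^\theta Q$. Then $\|Q\|_\infty\le C\|Q_x\|$ and $\|q\|^2\le C\|Q_x\|^2+CD$. Testing the temperature equation with $Q$ gives
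\[
C_v\frac d{dt}\int\hat Q\,dx+c\|Q_x\|^2\le C\Big(\int_{\theta>\Lambda}|\sigma u_x|\,dx\Big)^2\le C\|u_x\|^2(1+\|F\|^2).
\]
Combining the last two differential inequalities, we find that $F$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$. Because $\sigma u_x\le C(1+\|\sigma\|_\infty^2)(1+\theta)$, the maximum principle gives $\theta\le C$. Consequently $u_x$ is bounded in $L^\infty_tL^2\cap L^2_tL^\infty$, and $\theta_x$ in $L^2_tL^2$. Differentiating the first identity in \eqref{kaz} bounds $\|v_x\|$. Finally, testing the temperature equation with $\kappa(\theta)\theta_t$ gives
\[
\frac d{dt}\int vq^2dx\le C\|\sigma\|^2_\infty\|u_x\|^2+C\|u_x\|_\infty\|q\|^2,
\]
which bounds $\|\theta_x\|$.
\end{proof}

Proposition \ref{Pap} is proved, and the solution is global. So far $\N$ has contributed $O(\tau)$, which exceeds the energy of the cavitation wave. We now show that its leading part cancels.

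\begin{Lemma}\label{Lfan}
There is a constant $C_1$ such that $N(t):=C_1-\int_1^t\int\N\,dx\,dt'\ge0$ for all $t\ge1$.
\end{Lemma}
\begin{proof}
Fix a small $\ep\in(0,1/4)$. It suffices to integrate from a large time on, so that $\chi=1$ where $z\ge t^{-\ep}$. Let $\Omega_0=\{z<t^{-\ep}\}$, $\Omega_1=\{t^{-\ep}\le z<1\}$ and
\[
\zeta_1=\chi_1(t^\ep z),\qquad\zeta_2=\chi_1(t^\ep(1-z)),\qquad\zeta=\zeta_1\zeta_2,\qquad\omega=(1-2\zeta_1)\zeta_2 .
\]
Thus $\omega=1$ on $\Omega_0$, $\omega=-1$ where $\zeta=1$, and $\omega=\zeta=0$ near $z=1$. In exponents, $C$ denotes an absolute constant. From \eqref{fan},
\begin{equation}\label{zones}
\int_{\zeta\ne1}A\,dx\le Ct^{-\nu\ep},\qquad\int_{\Omega_1}(\sqrt\Gamma+\Gamma)\,dx\le Ct^{1+C\ep}(\sqrt\G+\G),
\end{equation}
and $A\le Ct^{-1+\ep}$ on $\Omega_1$. Call a function of $t$ \emph{admissible} if it is bounded above by a multiple of
\[
t^{-1-\nu\ep}(1+\tau)+t^{-1+C\ep}(\sqrt\G+\G)+t^{-2\nu\ep}\int\frac{p\,dx}{1+x^2}.
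\]
For small $\ep$ this expression is integrable in time, by \eqref{crude} and summation over dyadic intervals.

\emph{The viscous part.} Completing the square, we write
\begin{equation}\label{N1}
\mu Ag-\mu R\alpha\frac{g^2}p=\mu\omega Ag+\frac{\mu(1-\omega)^2A^2p}{4R\alpha}-\mathcal S_1,\qquad
\mathcal S_1=\frac{\mu R\alpha}p\Big(g-\frac{(1-\omega)Ap}{2R\alpha}\Big)^2 .
\end{equation}
Where $z<1$ we have $g=(\ln(v/v^r))_t+(1-\nu)/t$. The first two terms on the right therefore equal
\[
\mu\omega A\Big(\ln\frac v{v^r}\Big)_t+\frac{\mu(1-\nu)A}{4t}\Big[(1+\omega)^2+(1-\omega)^2\Big(\frac p{p^r}-1\Big)\Big].
\]
The spatial integral of the second summand is admissible by \eqref{zones}. In the first we integrate by parts in time. On $\Omega_1$ we have $|(\omega A)_t|\le Ct^{-2+C\ep}$, which gives an admissible term. By \eqref{crude}, the boundary term from $\Omega_1$ is at most $Ct^{-1+C\ep}(\sqrt{t\E_1}+\E_1)\le C$. On $\Omega_0$ we have $-(\omega A)_t=\nu A/t\ge0$, so only an upper bound for $\ln(v/v^r)$ is needed. Since $v^r\ge c$ and $A\le Ct^{-\nu}|x|^{\nu-1}\one_{|x|\ge1}$, estimate \eqref{vol} gives
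\[
\int_{\Omega_0}A\ln_+(v/v^r)\,dx\le Ct^{-\nu\ep}(1+\tau).
\]
Thus $\Omega_0$ also contributes an admissible term and a boundary term that is bounded above.

\emph{The thermal part.} On $\Omega_0$ it is at most $k\alpha_x^2/(4\alpha)\le Ct^{-2\nu\ep}p/(1+x^2)$. Outside $\Omega_0$ we have $\alpha=\theta^r$. There let $\varphi=\ln(\theta/\theta^r)$, let $\hat\varphi$ be its truncation at $\pm1$, and put
\[
k^r=\kappa(\theta^r)/v^r\asymp p^r,\qquad\tilde k=\zeta k^r\one_{|\varphi|<1}.
\]
Then
\begin{equation}\label{N2}
\begin{gathered}
k(\alpha_x\ell_x-\alpha\ell_x^2)=-\zeta k^r\alpha_x\hat\varphi_x+\frac{\alpha_x^2}{4\alpha}\frac{(k-\tilde k)^2}k-\mathcal S_2,\\
\mathcal S_2=k\alpha\Big(\varphi_x+\frac{(k-\tilde k)\alpha_x}{2k\alpha}\Big)^2 .
\end{gathered}
\end{equation}
We have $|\hat\varphi|\le C\sqrt\Gamma$ and $|(\zeta k^r\alpha_x)_x|\le Ct^{-2+C\ep}\one_{\Omega_1}$. After an integration by parts, the first term on the right is admissible. For the second we claim that
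\begin{equation}\label{kk}
(k-\tilde k)^2/k\le Cp^r(\Gamma+\one_{\zeta\ne1}).
\end{equation}
If $|\varphi|\ge1$, then $\Gamma\ge c$ and $k\le Cp\le Cp^r\Gamma$. If $|\varphi|<1$, then $k/k^r=e^{O(\varphi)}v^r/v$, because $\kappa(\theta)/\theta$ is smooth and positive on bounded intervals. In this case $k/k^r+k^r/k-2\le C\Gamma$. Indeed, for $\Gamma\le1$ we have $\ln(k/k^r)=O(\sqrt\Gamma)$, and for $\Gamma\ge1$ we use $k/k^r\le Cp/p^r$ and $k^r/k\le Cv/v^r$. This proves \eqref{kk}. Since $p^r\alpha_x^2/\alpha\le Ca/t$, the second term in \eqref{N2} is admissible as well.
\end{proof}

\begin{Lemma}\label{LM}
Let $T$ be large, $M=T^{1/3}$ and $w=w_2$. For $1\le t\le e^T$,
\begin{equation}\label{Mest}
\E_2(t)+N(t)+\int_1^t\!\!\int b\Big(\frac{\sigma^2}p+k\ell_x^2\Big)dx\,dt'\le CM,\qquad\int_1^t\!\!\int bp\,dx\,dt'\le CT .
\end{equation}
Moreover, $\E_3(t)+N(t)\le C\tau^{1/3}$ for large $t$.
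\end{Lemma}
\begin{proof}
By \eqref{vol} and Jensen's inequality on unit intervals,
\begin{equation}\label{logv}
\int b\ln\frac{v(t)}{v_0}\,dx\le\delta_*\ln t+C\ln T .
\end{equation}
So \eqref{sq} gives $\iint bp\le\iint b\sigma^2/p+CT$. We also have
\[
\E_2(1)\le CM,\qquad k\beta_x\ell_x\le\tfrac12k\beta\ell_x^2+CM^{-2}bp,\qquad\int_1^\infty\!\!\int\bar pb\,dx\,dt\le C\int|x|b\,dx\le CM .
\]
Since $T/M^2=M$, integration of \eqref{basic} yields \eqref{Mest}. At $t=e^T$ we have $\|w_3-w_2\|^2\le CM$ and $w_{3x}\le Cw_{2x}$. Hence $\E_3\le C\E_2+CM$ by \eqref{comp}.
\end{proof}

\subsection{The limit in the cavity}
Keep $M=T^{1/3}$ and use the variables $s=\tau/T\in(0,1)$ and $y=x/M$. Put
\[
V=\frac{Mv}t,\quad W=\frac{RM\theta}\mu,\quad P=\frac{tp}\mu=\frac WV,\quad S=\frac{t\sigma}\mu,\quad K=\frac{\kappa(\theta)}{\kappa_0\theta}\le C .
\]
Then $u_y=W+SV$, $V_\tau=u_y-V$ and $u_\tau=\mu S_y/M$. With $\tilde S(\tau)=\int_0^\tau e^{\tau'-\tau}S(\tau')\,d\tau'$ we obtain
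\begin{equation}\label{Vu}
V-u_y=e^{-\tau}(V-u_y)\big|_{\tau=0}-\frac\mu M\tilde S_{yy}.
\end{equation}
By \eqref{Mest} and $2M|S|\le P+M^2S^2/P$,
\begin{equation}\label{DT}
\int_0^1D_T\,ds\le C,\qquad D_T(s):=\int B\Big(KP\ell_y^2+P+\frac{M^2S^2}P+M|\tilde S|\Big)dy .
\end{equation}
We call a sequence $(T_n,s_n)$ \emph{regular} if $T_n\to\infty$, $s_n\to s>0$ and $D_{T_n}(s_n)$ is bounded.

\begin{Lemma}\label{Lav}
Let $0\le s_0<1$. Suppose that the measurable functions $f_T$ are uniformly bounded above on $(s_0,1)$, and that $\limsup f_{T_n}(s_n)\le0$ along every regular sequence with $s_n>s_0$. Then $\int_{s_0}^1(f_T)_+ds\to0$.
\end{Lemma}
\begin{proof}
Otherwise $|\{f_{T_n}>\delta\}|>2\delta$ for some $\delta>0$ and $T_n\to\infty$. By \eqref{DT}, this set contains a point $s_n\ge\delta$ with $D_{T_n}(s_n)\le C/\delta$. A subsequence is regular, a contradiction.
\end{proof}

\begin{Lemma}\label{Lcomp}
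Every regular sequence has a subsequence along which, locally uniformly in $y$,
\[
u\to h,\qquad W\to h',\qquad K\to1,
\]
while $V\rightharpoonup h'$ and $1/P\rightharpoonup1$ as measures. Here $h\in C^1$, $h-U\in L^2$, $h'>0$, and $l=\ln h'$ satisfies $\int Bl'^2dy<\infty$. If continuous functions $\varrho_n\ge0$ and $c_n$ converge locally uniformly to $\varrho$ and $c$, then
\begin{equation}\label{lsc}
\liminf\int\varrho_nP(\ell_y-c_n)^2dy\ge\int\varrho\,(l'-c)^2dy .
\end{equation}
\end{Lemma}
\begin{proof}
By \eqref{Mest}, $u-U-\chi(u^r-u^*)$ is bounded in $L^2(dy)$, and $\chi(u^r-u^*)\to0$ locally uniformly. By \eqref{Vu}, $V-u_y\to0$ in distributions. Since $V>0$, it follows that $\int_JV\le C_J$ on every bounded interval $J$.

Regard $K$ as a function $K_n(W)$, and let $F_n(W)=\int_0^W\sqrt{K_n(r)/r}\,dr$. As $M\to\infty$, $K_n\to1$ uniformly on bounded sets, so $F_n(W)\to2\sqrt W$. The Cauchy--Schwarz inequality gives
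\begin{equation}\label{osc}
\Big(\int_J\sqrt W\Big)^2\le\int_JP\int_JV,\qquad\Big(\int_J|F_n(W)_y|\Big)^2\le\int_JKP\ell_y^2\int_JV .
\end{equation}
Hence $W$ is locally bounded, and $K\to1$ locally uniformly. Next,
\[
\int_J|u_y-W|=\int_J|S|V\le\Big(\int_J\frac{S^2}P\Big)^{1/2}\Big(\int_JWV\Big)^{1/2}\to0 .
\]
Along a subsequence, $u$ therefore converges locally uniformly to a locally Lipschitz function $h$ with $h-U\in L^2$, and $V\rightharpoonup h'$. By monotonicity, $\int_{y_1}^{y_2}V\to h(y_2)-h(y_1)$ locally uniformly. The second inequality in \eqref{osc}, applied on short intervals, now shows that $W$ is locally equicontinuous. Thus $h\in C^1$ and $W\to h'$ locally uniformly.

Since $h-U\in L^2$, the open set $\{h'>0\}$ is not empty. Let $O$ be one of its components. On compact subsets of $O$ we have $\ln W\to l$ uniformly and $1/P=V/W\rightharpoonup1$. Also $\ell_y=(\ln W)_y$ is bounded in $L^1$ there. For $\phi\in C_c^\infty(O)$ we may therefore pass to the limit in
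\[
P(\ell_y-c_n)^2\ge2\phi(\ell_y-c_n)-\phi^2/P .
\]
Taking the supremum over $\phi$, first with $\varrho_n=BK$ and $c_n=0$, gives $\int_OBl'^2\le C$. So $l$ cannot tend to $-\infty$ at a finite endpoint of $O$, and $O=\R$. The same argument then gives \eqref{lsc}.
\end{proof}

\begin{Lemma}\label{LP}
As $T\to\infty$, $\int_0^1\!\int B|P-1|\,dy\,ds\to0$.
\end{Lemma}
\begin{proof}
We have $P+S=(\ln v)_\tau$, $\int B=\delta_*$ and $\iint B|S|\le C/M$. So \eqref{logv} gives
\begin{equation}\label{mean}
\limsup_{T\to\infty}\int_0^1\!\!\int B(P-1)\,dy\,ds\le0 .
\end{equation}
The quantity $(1-P)_+^2+1-P$ is at most $\min\{2,1/P-1\}$. By Lemma \ref{Lcomp}, its integral against $B$ satisfies the hypotheses of Lemma \ref{Lav}. With \eqref{mean} this gives $\iint B(1-P)_+^2\to0$. The claim follows from $|P-1|=P-1+2(1-P)_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Psharp}]
Take $w=w_3$, fix $s_0\in(0,1)$, and consider $s_0\le s\le1$. Let
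\[
\bar U(s,y)=U(y/s^{1/3}),\qquad\bar W=\bar U_y,\qquad e_T(s)=M^{-1}(\E_3+N)(e^{Ts})\ge\frac12\int\psi^2dy .
\]
Multiply \eqref{basic} by $tT/M$. Since $\int\bar pb\,dx\le Ct^{-1-\nu}\tau$, we obtain, uniformly in $s$,
\[
e_T'\le k_0\int KP(\bar W_y\ell_y-\bar W\ell_y^2)\,dy-\int\psi\bar U_s\,dy+r_T+o(1),\qquad
r_T=-\frac{C_v\mu}{RM}\int\bar W_s\ln\frac\theta{\bar\theta}\,dy .
\]
We complete the square and use $\bar W_y^2/\bar W\le C(s_0)B$. This gives
\begin{equation}\label{de}
e_T'-\frac{e_T}{6s}\le f_T+C(s_0)\int B|P-1|\,dy+o(1),
\end{equation}
where
\[
f_T=k_0\int K\Big[\frac{\bar W_y^2}{4\bar W}-P\bar W\Big(\ell_y-\frac{\bar W_y}{2\bar W}\Big)^2\Big]dy-\int\psi\bar U_s\,dy-\frac1{12s}\int\psi^2dy+r_T .
\]

We check the hypotheses of Lemma \ref{Lav}. Let $\bar\theta_2$ be the reference temperature formed from $w_2$. By \eqref{Mest}, $\int B\Phi(\theta/\bar\theta_2)\,dy\le CM$. By \eqref{Ub}, with constants depending on $s_0$,
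\[
|\bar W_s|\le Ce^{-c|y|},\qquad|\ln(\theta/\bar\theta)|\le C\big(\Phi(\theta/\bar\theta_2)+|y|+\ln M\big).
\]
Hence $r_T$ is bounded, and $f_T$ is bounded above. The part of $r_T$ coming from $|y|>m$ is at most $Ce^{-cm/2}+o(1)$ in absolute value. Along a subsequence given by Lemma \ref{Lcomp}, the part from $|y|\le m$ is $O(M^{-1}\ln M)$. So $r_T\to0$ along it. Also $\psi\rightharpoonup h-\bar U$ weakly in $L^2(dy)$. By \eqref{lsc},
\[
\limsup f_{T_n}(s_n)\le k_0\int(\bar W_yl'-\bar Wl'^2)\,dy-\int(h-\bar U)\bar U_s\,dy-\frac1{12s}\int(h-\bar U)^2dy .
\]
The right side is nonpositive by Lemma \ref{Lineq}, applied to $h(s^{1/3}\cdot)$.

We multiply \eqref{de} by $s^{-1/6}$ and integrate. Lemmas \ref{Lav}, \ref{LP} and \ref{LM} give
\[
\limsup_{T\to\infty}e_T(1)\le s_0^{-1/6}\limsup_{T\to\infty}e_T(s_0)\le Cs_0^{1/6},
\]
where $C$ does not depend on $s_0$. Letting $s_0\to0$, we get $\E_3=o(\tau^{1/3})$.

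It follows that every limit in Lemma \ref{Lcomp} is $h=\bar U(s,\cdot)$. Note also that $|V-W|\le V-W+2W|P-1|$. Hence Lemma \ref{Lav} applies to
\[
\min\{1,\Delta_m(Ts)\}-C(m,s_0)\int B|P-1|\,dy .
\]
By Lemma \ref{LP}, $\int_{s_0}^1\min\{1,\Delta_m(Ts)\}\,ds\to0$. Since $s_0$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{T2}}
Now $\kappa\asymp\theta$. By symmetry we consider $x>0$, and we may assume $\delta<\lambda_+$. In this section $\psi=u-u^r$, and $\eta$ denotes \eqref{eta} with $\bar\theta=\alpha=\theta^r$. By Lemma \ref{LM}, \eqref{comp} and \eqref{crude},
\begin{equation}\label{out}
\int_{x\ge\delta t/4}\eta\,dx\le C(1+\tau)^{1/3},\qquad\int_1^tD\,dt'\le C(1+\tau),\qquad D(t):=\int_{x\ge\delta t/4}\dd\,dx .
\end{equation}
These bounds grow in time. We remove the growth by cutting the line along a ray near which the dissipation is small. The first lemma localizes \eqref{kaz}, as in \cite{Ji}.

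\begin{Lemma}\label{Lkaz}
Let $t\ge2$ and let $J\subset[\delta t/4,\infty)$ be a unit interval. Suppose that $\int_J\eta\,dx\le H$ on $[1,t]$, where $H\ge1$. Put $D_J=\int_J\dd\,dx$. Then, with $\Lambda=e^{CH}$, we have on $J$
\[
v(t)\ge\frac1\Lambda-\Lambda\int_{t-1}^tD_J,\qquad v(t)\le\Lambda\Big(1+\sup_{2\le t'\le t}\int_{t'-1}^{t'}D_J\Big).
\]
\end{Lemma}
\begin{proof}
We allow $C$ in $\Lambda$ to increase from line to line. By Jensen's inequality, $\int_Jv$ and $\int_J\theta$ lie in $[1/\Lambda,\Lambda]$. By \eqref{kaz}, the values of $Y$ on $J$ at a fixed time differ by a factor of at most $\Lambda$. So $I=\int_JvY$ satisfies $I/\Lambda\le I'\le\Lambda I$, and
\begin{equation}\label{forget}
\Lambda^{-1}e^{-\Lambda(t-t')}\le Y(t',x)/Y(t,x)\le\Lambda e^{-(t-t')/\Lambda}\qquad(t'\le t).
\end{equation}
The oscillation of $\sqrt\theta$ on $J$ is at most $C(D_J\int_Jv)^{1/2}$. Thus $\Lambda^{-1}-\Lambda D_J\le\theta\le\Lambda(1+D_J)$. We insert these bounds into \eqref{kaz}. For the lower bound we keep only $t'\in[t-1/\Lambda,t]$.
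\end{proof}

\begin{Lemma}\label{Lray}
There is $\lambda\in(\delta/2,\delta)$ such that $\sup_t\int_{x\ge\lambda t}\eta\,dx<\infty$ and $\int_{t-1}^tD_J\to0$ as $t\to\infty$, uniformly for unit intervals $J\subset[\lambda t,\infty)$.
\end{Lemma}
\begin{proof}
Take $\ep$ from Lemma \ref{Lfan}. Let $I_j(\lambda)$ be the integral of $\dd$ over
\[
\{2^j-1\le t\le2^{j+1},\ |x-\lambda t|\le4t^{1-\ep}\}.
\]
By \eqref{out}, $\int_{\delta/2}^\delta I_j\,d\lambda\le Cj2^{-\ep j}$ for large $j$. So we can fix $\lambda$ with $I_j(\lambda)=O(2^{-\ep j/2})$. We apply Lemma \ref{Lkaz} with $H=C(1+\tau)^{1/3}$, for which $\Lambda=t^{o(1)}$. On the strip $|x-\lambda t|\le3t^{1-\ep}$ this gives
\begin{equation}\label{strip}
v+v^{-1}\le t^{o(1)},\qquad\theta\le t^{o(1)}(1+\sqrt D).
\end{equation}
For the second bound we used
\begin{equation}\label{supth}
\sup_J\theta\le\int_J\theta+C\Big(D_J\int_Jv\theta\Big)^{1/2}.
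\end{equation}

Let $\varpi=\chi_1\big(3+(x-\lambda t)/t^{1-\ep}\big)$. It equals $1$ for $x\ge\lambda t$. Its first derivatives are $O(t^{-1+\ep})$ and are supported in the strip, and $\varpi_t\le-(x/t)\varpi_x\le0$. Identity \eqref{ident}, with $\chi=1$ and $w=u^*_+$, gives for large $t$
\begin{equation}\label{loc}
\frac d{dt}\int\varpi\eta\le\int\varpi\N+\int\varpi_x\Big[(p-p^r)\psi-\frac xt\eta-\mu g\psi-(\theta-\theta^r)k\ell_x\Big].
\end{equation}
We claim that on the strip
\begin{equation}\label{char}
(p-p^r)\psi-\frac xt\eta\le t^{o(1)}|\psi|\eta .
\end{equation}
Let $r=|v-v^r|+|\theta-\theta^r|$. If $r\ge c$, then $|p-p^r|\le t^{o(1)}\eta$ by \eqref{strip}. If $C|\psi|\le r\le c$ with $C$ large, the left side is nonpositive. In the remaining case we expand to second order. The quadratic part is nonpositive by the Cauchy--Schwarz inequality, since $(x/t)^2=\gamma p^r/v^r$. The remainder is $O(r^2|\psi|+r^3)=O(|\psi|\eta)$. This proves \eqref{char}.

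With norms taken over the strip, \eqref{out} and \eqref{strip} give
\begin{gather*}
\|u_x\|^2\le t^{o(1)}(D+D^{3/2}),\qquad\|\psi\|^2_\infty\le t^{o(1)}(t^{-1/2}+\|u_x\|),\\
\|\sqrt k\,(\theta-\theta^r)\|\le t^{o(1)}(1+\sqrt D).
\end{gather*}
Hence the last integral in \eqref{loc} is at most $t^{-1+\ep+o(1)}(t^{-1/4}+D^{1/4}+D)$. This is integrable in time by \eqref{out}, because $\ep<1/4$.

To treat $\int\varpi\N$, we multiply \eqref{N1} and \eqref{N2} by $\varpi$ and repeat the proof of Lemma \ref{Lfan}, keeping the squares. For large $t$ the support of $\varpi$ does not meet $\Omega_0$. The bounds $O(t^{-2+C\ep})$ remain true for $(\varpi\omega A)_t$ and $(\varpi\zeta k^r\alpha_x)_x$. So $\iint\varpi(\N+\mathcal S_1+\mathcal S_2)$ is bounded above, and \eqref{loc} yields
\[
\sup_t\int\varpi\eta\,dx+\iint\varpi(\mathcal S_1+\mathcal S_2)\,dx\,dt<\infty .
\]
By \eqref{kk}, $\dd\le C(\mathcal S_1+\mathcal S_2)+Ct^{-2}(1+\Gamma)\one_{z<1}$ for $x\ge\lambda t$. The last term contributes at most $Ct^{-2}+Ct^{-1}\int_{t-1}^t\G$ to $\int_{t-1}^tD_J$, and this tends to zero by \eqref{crude}.
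\end{proof}

\begin{Lemma}\label{Lreg}
Let $Q=\int_0^\theta\kappa\asymp\theta^2$. For $t\ge C$ and $x\ge\lambda t+C$ we have $c\le v\le C$, and $v$, $u$, $Q$ are bounded in $H^1$ on unit intervals, uniformly in $t$.
\end{Lemma}
\begin{proof}
Lemmas \ref{Lkaz} and \ref{Lray} give $c\le v\le C$, and \eqref{forget} holds with constant $\Lambda$. We differentiate $v(t)=v_0/Y(t)+\frac R\mu\int_1^t\theta Y(t')/Y(t)\,dt'$ in $x$. Since $\sup_J\theta+\|\theta_x\|_{L^2(J)}\le C(1+D_J)$, we obtain $\|v_x\|_{L^2(J)}\le C$.

Now we work on space-time squares of fixed size, shrinking them at each step. Let $\varrho=\phi^4$, where $\phi$ is a smooth cutoff vanishing near the bottom and the sides. By \eqref{supth}, $\int\|\theta\|^2_\infty dt\le C$. Testing the momentum equation with $\varrho^2u$ bounds $u_x$ and $\sigma$ in $L^2_tL^2$.

Let $\hat Q=\int_0^\theta Q\asymp\theta^3$. We test the temperature equation with $\varrho^2Q$ and \eqref{stress} with $\varrho^2\sigma$. Because $\|\varrho_xQ\|^2\le C\|\varrho Q\|_\infty^{3/2}\int\theta$ and $\int\hat Q\le C\|\theta\|_\infty^2$, we get
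\begin{align*}
C_v\frac d{dt}\int\varrho^2\hat Q+c\|\varrho Q_x\|^2&\le C\big(1+\|\theta\|^2_\infty+\|u_x\|^2\|\varrho\sigma\|^2\big),\\
\frac d{dt}\int\varrho^2v\sigma^2+c\|(\varrho\sigma)_x\|^2&\le C\big(\|\varrho Q_x\|^2+\|\sigma\|^2+\|u_x\|^2\|\varrho\sigma\|^2\big).
\end{align*}
By Gronwall's inequality, $\sigma$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$, $\theta$ in $L^\infty_tL^3$, and $Q_x$ in $L^2_tL^2$. Hence $u_x$ is bounded in $L^\infty_tL^2\cap L^2_tL^\infty$. Finally, testing the temperature equation with $\varrho^2Q_t$ gives
\[
\frac d{dt}\int\frac{\varrho^2Q_x^2}v\le C(1+\|\phi^2\theta\|_\infty)(\|\sigma\|_\infty^2+\|Q_x\|^2)+C\|u_x\|_\infty\|\varrho Q_x\|^2 .
\]
Here $\|\phi^2\theta\|^2_\infty\le C\|\varrho Q\|_\infty\le C(1+\|\varrho Q_x\|)$. One more application of Gronwall's inequality bounds $\|\varrho Q_x\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $t_n\to\infty$ and $x_n\ge\delta t_n$, and translate the solution by $(t_n,x_n)$. By Lemma \ref{Lreg}, the translates are bounded and uniformly H\"older continuous in $x$ on compact sets. By \eqref{ns}, their time derivatives are locally bounded in $L^2_tH^{-1}$. So a subsequence converges locally uniformly on $\R^2$ to some $(v_\infty,u_\infty,\theta_\infty)$. We may assume that the translates of $(v^r,u^r,\theta^r)$ converge to a constant state $(\hat v,\hat u,\hat\theta)$.

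By Lemma \ref{Lray}, $u_x$ and $\theta_x$ tend to zero in $L^2_{\rm loc}$, and at each time the limit has finite energy relative to $(\hat v,\hat u,\hat\theta)$. Hence $u_\infty=\hat u$ and $\theta_\infty=\hat\theta$. The momentum equation then shows that $v_\infty$ does not depend on $x$, so $v_\infty=\hat v$. Since the sequence $(t_n,x_n)$ was arbitrary, the theorem follows.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{Lineq}]
We use $\xi=U(y)$ as the independent variable and put $\varphi=\ln(h'/U')$ and $\Psi=h-U$. From now on, primes denote derivatives in $\xi$. Then $\Psi'=e^\varphi-1$, and $\Psi$ vanishes at both endpoints. Moreover $D:=\int Z\varphi'^2d\xi<\infty$. Hence $|\varphi|$ grows at most like the inverse square root of the distance to the endpoints. By \eqref{Ub} and integration by parts, the three integrals in the lemma, with their coefficients, equal
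\[
-k_0\Big(D-\frac12\int Z''\varphi\Big),\qquad-\frac{k_0}2\int Z''(e^\varphi-1),\qquad\frac{k_0}8\int Z''''\Psi^2 .
\]
With $E=e^\varphi-1-\varphi\ge0$, we must therefore show that
\begin{equation}\label{J}
\mathcal J:=D+\frac12\int Z''E\,d\xi+\frac18\int Z''''\Psi^2d\xi\ge0 .
\end{equation}
By homogeneity we may use the normalization \eqref{Zb}.

\emph{Step 1. Reduction to averages.} Write $\langle f\rangle_r=\frac1{2r}\int_{-r}^rf$, and set
\[
m_r=\langle e^\varphi\rangle_r,\qquad G_r=\ln m_r-\langle\varphi\rangle_r\ge0,\qquad d_r=\langle\varphi\rangle_1-\langle\varphi\rangle_r .
\]
Note that $m_1=1$. Since $Z''$ is even and has mean zero,
\[
\frac12\int Z''E=\int_0^1rZ'''(r)\big(\langle E\rangle_1-\langle E\rangle_r\big)dr=-\int_0^1rZ'''(r)(m_r-1+d_r)\,dr .
\]
Also $\Psi(r)^2+\Psi(-r)^2\ge2r^2(m_r-1)^2$ and $rZ''''\ge Z'''$. Consequently
\begin{equation}\label{J2}
\mathcal J\ge D-\int_0^1rZ'''(r)\Big[d_r+(m_r-1)-\frac{(m_r-1)^2}4\Big]dr .
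\end{equation}

\emph{Step 2. An elementary bound.} Let $H(s)=m-1-(m-1)^2/4$ with $m=\min\{e^s,3\}$. The bracket in \eqref{J2} is at most $d_r+H(\ln m_r)$. We have
\[
H(0)=0,\qquad H'(0)=1,\qquad0\le H'\le\tfrac98,\qquad H''\le\tfrac9{16}.
\]
Further, $\ln m_r=G_r-G_1-d_r$ and $G_1=\langle E\rangle_1\ge r\langle E\rangle_r\ge rG_r$. So the bracket is at most
\begin{equation}\label{br}
\tfrac98(1-r)G_r+d_r+H(-d_r)\le\tfrac98(1-r)G_r+\tfrac9{32}d_r^2 .
\end{equation}

\emph{Step 3. Estimates of $G_r$ and $d_r$.} Onofri's inequality \cite{On} states that
\[
\ln\int_{S^2}e^f\le\int_{S^2}f+\frac14\int_{S^2}|\nabla f|^2\qquad\text{for }f\in H^1(S^2),
\]
where the unit sphere carries its normalized area measure. We apply it to $f(\omega)=\varphi(r\omega_3)$. Since $Z\ge(1-\xi^2)^2\ge4(1-r^2)(r^2-\xi^2)$,
\[
G_r\le\frac1{8r}\int_{-r}^r(r^2-\xi^2)\varphi'^2d\xi\le\frac D{32r(1-r^2)} .
\]
Next, $d_r=\int j_r\varphi'\,d\xi$, where $j_r$ is odd, $j_r=\xi(1-r)/(2r)$ on $[0,r]$, and $j_r=(1-\xi)/2$ on $[r,1]$. Using $\xi/(1+\xi)\le r/(1+r)$ on $[0,r]$, we find
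\[
d_r^2\le D\int_{-1}^1\frac{j_r^2\,d\xi}{(1-\xi^2)^2}\le\frac{(1-r)(1+3r)}{4(1+r)^2}D\le\frac{1-r}3D .
\]

We insert these bounds, \eqref{br} and $Z'''\le24\artanh r$ into \eqref{J2}. The integral there is at most
\[
D\Big(\frac{27}{32}\int_0^1\artanh r\,dr+\frac94\int_0^1r(1-r)\artanh r\,dr\Big)=D\Big(\frac{27}{32}\ln2+\frac34(1-\ln2)\Big)\le\frac{27}{32}D .
\]
This proves \eqref{J}.
\end{proof}

\end{document}
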